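\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\lie}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bx}{\mathbf x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sl}{sl}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Symmetry classification and exact solutions of quasilinear equations of dispersionless KP type in $n+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equations $(g^{ij}(u)u_j)_i=0$, with an arbitrary nondegenerate symmetric matrix $g(u)$, are classified by their Lie point and contact symmetries in every dimension $n+1\ge3$ and every signature. A nonlinear equation of this class is shown to have only affine symmetries unless it belongs to one of six explicit families, and the full symmetry algebra of each family is obtained. The dispersionless Kadomtsev--Petviashvili (dKP) equation turns out to be the only one whose algebra involves more than two arbitrary functions. In $2+1$ dimensions, an infinite-dimensional symmetry algebra implies integrability within this class. Two of the families are cubic analogues of the dKP equation with an $\SL(2,\R)$ symmetry, and exact solutions are given for them.
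\end{abstract}

\section{Introduction}

The quasilinear equation
\begin{equation}\label{main}
E\equiv\bigl(g^{ij}(u)\,u_j\bigr)_i=0,\qquad \bx=(x^1,\dots,x^N)\in\R^N,\qquad N=n+1\ge3,
\end{equation}
where $g(u)$ is a real nondegenerate symmetric matrix and subscripts denote derivatives, models waves or steady diffusion in a medium whose anisotropy depends on its state $u$. Its best known member is the dispersionless Kadomtsev--Petviashvili equation in $n+1$ dimensions (dKP$_n$),
\begin{equation}\label{dKP}
(u_t+uu_x)_x+\Delta_\bot u=0,
\end{equation}
called the Khokhlov--Zabolotskaya equation in acoustics; see \cite{MS} for its physical background. Other members are the versions of \eqref{dKP} with a power nonlinearity \cite{SS,DP}, the Boyer--Finley equation $u_{xx}+u_{yy}+(e^u)_{zz}=0$, and the anisotropic wave equations $u_{tt}=\nabla\cdot(K(u)\nabla u)$. The class \eqref{main} is also the setting of the central quadric ansatz \cite{DT,DP}. Its integrable members for $N=3$ were found by Ferapontov, Huard and Zhang \cite{FHZ}.

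The symmetry algebra of dKP$_2$ was given by Schwarz \cite{Sch}, and that of dKP$_n$ for all $n>2$ by Conde and G\"ung\"or \cite{CG}. The latter algebra contains $n$ arbitrary functions of time and a copy of $\Sl(2,\R)$, which takes the place of the centerless Virasoro algebra present for $n=2$. The symmetries of the Boyer--Finley equation are also known \cite{BW}. The earlier group classifications known to us assume that $g$ is diagonal. They cover $u_{tt}=\sum_i(f_i(u)u_{x_i})_{x_i}$ in two and three space dimensions (Baikov, Gazizov and Ibragimov, see \cite{CRC}) and the isotropic multidimensional equation with a source \cite{VY}. Equations with a linear principal part are studied in \cite{BGO}.

Here the dimension, the signature and all $N(N+1)/2$ functions $g^{ij}(u)$ are arbitrary. We find every nonlinear equation \eqref{main} with a non-affine symmetry, together with its full symmetry algebra. The theorem of \cite{CG} is the case $r=1$ of family (C) below. Family (A) contains the Boyer--Finley equation and involves the familiar conformal exponent. To our knowledge, the families (E) and (F) have not appeared before. The proof follows the classical idea of prolonging a linear Lie algebra \cite{Kob}, applied to the whole curve of metrics $g(u)^{-1}$ at once.

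The paper has two further sections. Section~\ref{S2} contains the classification, the generators of the algebras, the proofs, and the consequences for dKP$_n$ and for $n=2$. In Section~\ref{S3} we show that no point transformation links different families, and we use the group transformations to produce exact solutions.

\section{Lie point symmetries}\label{S2}

Throughout, $g$ is smooth and nondegenerate on an open interval $J$, and
\begin{equation}\label{nonlin}
g'(u)\ \text{is not a multiple of}\ g(u)\ \text{for any}\ u\in J.
\end{equation}
On an interval where $g'$ is a multiple of $g$, a change of $u$ makes \eqref{main} linear. Two equations are called \emph{equivalent} if they are related by an affine change $\tilde\bx=L\bx+\bx_0$ and a change $\tilde u=U(u)$, that is, if
\begin{equation}\label{equiv}
U'(u)\,\tilde g(U(u))=\mathrm{const}\cdot L\,g(u)L^T .
\end{equation}
The choice $U'=|\det g|^{1/N}$ makes $\det\tilde g$ constant. We then call the dependent variable \emph{normalized}.

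The symmetry algebra $\lie$ consists of vector fields
\[
X=\xi^i(\bx,u)\,\p_i+\eta(\bx,u)\,\p_u ,
\]
defined for $\bx$ in a ball and $u\in J$. We write $d$ and $\Hess$ for the differential and the Hessian in $\bx$ at fixed $u$, and $A=(\p_j\xi^i)$ for the Jacobian matrix of $\xi$.

\begin{lemma}\label{L1}
Every infinitesimal contact symmetry of \eqref{main} is a point symmetry. The field $X$ is a symmetry if and only if $\xi=\xi(\bx)$ and, for some $\varphi(\bx,u)$ with $\varphi_u=\eta_{uu}$,
\begin{gather}
\eta g'+\varphi g=Ag+gA^T,\label{D1}\\
g^{ij}\xi_{ij}=2(g\,d\eta)_u,\label{D2}\\
g^{ij}\eta_{ij}=0.\label{D3}
\end{gather}
\end{lemma}

\begin{proof}
The characteristic $Q(\bx,u,\nabla u)$ of a contact symmetry satisfies
$D_iD_j(g^{ij}Q)-Q_{u_k}D_kE=0$ whenever $E=0$. The left side has no third derivatives and is quadratic in the second derivatives. Its leading part $Q_{u_ku_l}g^{ij}u_{ik}u_{jl}$ must therefore vanish on the complex hyperplane $g^{ij}u_{ij}=0$. Take a complex basis in which $g$ is the identity, and let $u_{kl}=u_{lk}=1$ for one pair $k\ne l$, with all other entries zero. This gives $Q_{u_ku_k}+Q_{u_lu_l}=0$. Since $N\ge3$, we get $Q_{u_ku_k}=0$ in every such basis. So $Q$ is affine in $\nabla u$, and the symmetry is a point symmetry.

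For a point symmetry, $\mathrm{pr}^{(2)}X(E)=\mu E$ with $\mu=\mu(\bx,u,\nabla u)$. The terms linear in $\nabla u$ in the coefficients of $u_{ij}$ show that the symmetric product of $\xi_u$ and $g\nabla u$ is a multiple of $g$. Its rank is at most $2<N$, so $\xi_u=0$ and $\mu=\mu(\bx,u)$. The coefficients of $u_{ij}$ and $u_iu_j$ now give
\[
(\eta g)_u-Ag-gA^T=\mu g,\qquad (\eta g)_{uu}-Ag'-g'A^T=\mu g' .
\]
These are equivalent to $\mu_u=0$ and \eqref{D1} with $\varphi=\eta_u-\mu$. The coefficients of $u_k$ and of $1$ give \eqref{D2} and \eqref{D3}.
\end{proof}

In terms of the metric $h=(g^{-1})_{ij}(u)\,dx^idx^j$, Eq.~\eqref{D1} reads $\mathcal L_Xh=\varphi h$.

We call a symmetry \emph{affine} if $A$ is constant and $\eta=\eta(u)$. Such symmetries are found by linear algebra. Indeed, we shall see that $\eta_{uu}=0$ for a normalized variable, so they are given by the constants $A,\eta_0,\eta_1$ that satisfy
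\[
(\eta_0+\eta_1u)\,g'+\tfrac2N(\tr A)\,g=Ag+gA^T .
\]
Let $\lie^0$ be the algebra of affine symmetries with $\eta=0$. It is spanned by the translations, the dilation $x^i\p_i$, and the linear fields with $Ag(u)+g(u)A^T=0$ for all $u$.

Below, $\Delta_y=\sum_j\nu_j\p_{y_j}^2$ and $|\vec y|^2=\sum_j\nu_jy_j^2$ with arbitrary signs $\nu_j=\pm1$, and likewise for $\vec z$. The vectors $\vec y$ and $\vec z$ may be empty, and the total number of independent variables is always $N$. With further signs $\epsilon_i=\pm1$ we put
\[
K_r[u]=\sum_{i=1}^r\bigl(2u_{t_i}+\epsilon_iuu_{x_i}\bigr)_{x_i},\qquad
\sigma=\sum_{i=1}^r\epsilon_i\,dt_i^2 .
\]
We also put $\Phi_p=u^{(p+2)/(p-2)}$ and $Z=(p-2)u\p_u$ on $u>0$ if $p\ne2$, and $\Phi_2=e^u$, $Z=4\p_u$ if $p=2$.

\begin{theorem}\label{T1}
Suppose that \eqref{main} has a non-affine symmetry. Then, after removal of at most one point from $J$, it is equivalent on each remaining interval to one of the following equations:
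\begin{align}
&\Delta_yu+\Delta_z\Phi_p(u)=0, &&\vec y\in\R^p,\ 1\le p<N,\tag{A}\\
&2u_{tx}+\Delta_yu+(\p_x^2+\Delta_z)\Phi_p(u)=0, &&\vec y\in\R^{p-2},\ 2\le p\le N,\tag{B}\\
&K_r[u]+\Delta_yu=0, &&r\ge1,\tag{C}\\
&2u_{tx}+u_{yy}+(u^2)_{xy}+K_r[u]+\Delta_zu=0, &&r\ge0,\tag{D}\\
&2u_{tx}+u_{yy}+(u^2)_{xy}+\tfrac{N-3}{N-4}(u^2u_x)_x+\Delta_zu=0, &&N\ge5,\tag{E}\\
&2u_{tx}+2u_{yz}+(u^2)_{xy}+(u^2u_x)_x=0, &&N=4.\tag{F}
\end{align}
Conversely, each of these equations has non-affine symmetries.
\end{theorem}

In (C) with $r=1$ we drop the index of $t_1,x_1$ and take $\epsilon_1=1$, which is achieved by $u\to\pm u$. After a scaling of $t$ this is the dKP$_n$ equation, with a transverse Laplacian of any signature. Eq.~(B) with $p=N=6$ is equivalent to it, and we exclude this case from (B) from now on.

\begin{theorem}\label{T2}
The symmetry algebra of each equation in Theorem~\ref{T1} is spanned by $\lie^0$ and the following vector fields, where $f=f(t)$.

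\smallskip\noindent
{\rm(A)} The fields $\vec\xi\cdot\p_{\vec y}-\frac1{2p}(\Div\vec\xi\,)Z$, where $\vec\xi(\vec y)$ is a conformal Killing field of $|d\vec y|^2$. For $p=1$ one requires $\xi'''=0$.

\smallskip\noindent
{\rm(B)} The fields
$f\p_t+\frac12f'\,\vec y\cdot\p_{\vec y}-\frac14f''|\vec y|^2\p_x-\frac14f'Z$,
with $f$ arbitrary if $p=2$ and $f'''=0$ otherwise.

\smallskip\noindent
{\rm(C)} The dilation $\sum_i(x_i\p_{x_i}-t_i\p_{t_i})+2u\p_u$ and the fields
\begin{align*}
X(F)&=\sum_iF_i\p_{x_i}+\rho\,\p_u, & \p_{t_i}F_k+\p_{t_k}F_i&=\rho\,\sigma_{ik},\\
Y_j(G)&=G\p_{y_j}-\nu_jy_j\Bigl(\sum_iG_{t_i}\p_{x_i}+2\lambda\p_u\Bigr), & G_{t_it_k}&=\lambda\,\sigma_{ik},
\end{align*}
where $F_i,\rho,G,\lambda$ are functions of $t_1,\dots,t_r$. For $r=1$ the functions $F$ and $G$ are arbitrary, and there are also the fields
\begin{multline*}
T(f)=f\p_t+\frac1{N+6}\Bigl\{\bigl[(6-N)f'x-3f''|\vec y|^2\bigr]\p_x+6f'\,\vec y\cdot\p_{\vec y}\\
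+\bigl[-2Nf'u+2(6-N)f''x-6f'''|\vec y|^2\bigr]\p_u\Bigr\},
\end{multline*}
with $f$ arbitrary if $N=3$ and $f'''=0$ otherwise.

\smallskip\noindent
{\rm(D)} The dilation $x\p_x-t\p_t+\frac12\sum_i(x_i\p_{x_i}-t_i\p_{t_i})+u\p_u$ and the fields
\[
W(G)=G\p_y+G'\p_u+\tfrac12G'\sum_i\epsilon_it_i\p_{x_i}-\tfrac14G''\sum_i\epsilon_it_i^2\,\p_x,
\]
with $G(t)$ arbitrary if $r=0$ and $G'''=0$ otherwise. For $N=3$ there are also the fields
$\hat T(f)=f\p_t+\frac12f'y\p_y+\frac12(f''y-f'u)\p_u$ with $f$ arbitrary.

\smallskip\noindent
{\rm(E), (F)} The projective field
\begin{equation}\label{Pi}
\Pi=t\,(t\p_t+y\p_y+\vec z\cdot\p_{\vec z})-\tfrac12\Theta\,\p_x-(tu+\Lambda)\p_u
\end{equation}
and its commutators with the translations. Here $\Theta=(N-3)y^2+|\vec z|^2$, $\Lambda=(N-4)y$ in case {\rm(E)}, and $\Theta=2yz+z^2$, $\Lambda=z$ in case {\rm(F)}.
\end{theorem}

\subsection{Consequences of the determining equations}

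Write $\ip{\cdot}{\cdot}$ for the scalar product $h(u)$, and set
\[
S=g'g^{-1},\qquad S_2=g''g^{-1}=S'+S^2,\qquad \tau=\tr S .
\]
The operators $S$, $S'$ and $S_2$ are self-adjoint, and $S$ is nowhere scalar by \eqref{nonlin}. Eq.~\eqref{D1} says that $\eta S+\varphi=A+A^*$, where $A^*=gA^Tg^{-1}$. Since $(A^*)_u=[S,A^*]=[A,S]$, it follows that
\begin{equation}\label{comm}
\eta S'+\eta_uS+\eta_{uu}=[A,S].
\end{equation}
For a normalized variable $\tau=0$, and the trace of \eqref{comm} gives
\begin{equation}\label{lin}
\eta=\eta_0(\bx)+\eta_1(\bx)u,\qquad \varphi=\varphi(\bx).
\end{equation}

Fix a point $\bx_0$. At this point let $\Gamma$ be the second differential of $\xi$, a symmetric bilinear map that does not depend on $u$, and let
\[
\alpha=d\eta,\quad \beta=d\varphi,\qquad a=g\alpha,\quad a_1=g\alpha',\quad b=g\beta,\quad c=b-Sa .
\]
We differentiate \eqref{D1} in $\bx$ and solve for $\Gamma$ as one does for Christoffel symbols:
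\begin{equation}\label{Gamma}
\begin{split}
2\Gamma(w_1,w_2)={}&\alpha(w_1)Sw_2+\alpha(w_2)Sw_1-\ip{Sw_1}{w_2}a\\
&+\beta(w_1)w_2+\beta(w_2)w_1-\ip{w_1}{w_2}b .
\end{split}
\end{equation}
The trace is $2g^{ij}\xi_{ij}=2Sa-\tau a-(N-2)b$. So, given \eqref{D1}, Eq.~\eqref{D2} is equivalent to
\begin{equation}\label{D2b}
4a_1+2Sa+\tau a+(N-2)b=0 .
\end{equation}
If $d\eta$ vanishes identically, then $\beta=0$ and $\Gamma=0$ everywhere. Hence \emph{a symmetry is affine if and only if $d\eta\equiv0$}, and $\eta$ determines a symmetry modulo $\lie^0$.

We shall only use dependent variables for which $\alpha''=0$, and so $\beta'=0$. The derivative of \eqref{comm} along a vector $w_1$ is then
\begin{equation}\label{comm1}
\alpha(w_1)S'+\alpha'(w_1)S=[\Gamma(w_1,\cdot),S].
\end{equation}
Apply both sides to $w$ and take the scalar product with $w$. By \eqref{Gamma}, the right side becomes
\[
\ip{\Gamma(w_1,Sw)}{w}-\ip{\Gamma(w_1,w)}{Sw}
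=-\bigl\langle w_1,\ \ip awS^2w+\ip cwSw-\ip{Sb}ww\bigr\rangle .
\]
As $w_1$ is arbitrary, we obtain the basic identity
\begin{equation}\label{key}
\ip{S'w}w\,a+\ip{Sw}w\,a_1+\ip aw\,S^2w+\ip cw\,Sw-\ip{Sb}w\,w=0,\qquad w\in\R^N .
\end{equation}
Its divergence with respect to $w$ gives
\begin{equation}\label{div}
N\,Sb=2(S'a+Sa_1)+(\tr S^2)\,a+\tau c .
\end{equation}

\begin{lemma}\label{L2}
Let $S$ be nilpotent for all $u$. Then $Sb=0$ and
\begin{equation}\label{cubic}
\ip aw\ip{S_2w}w+\ip{c+a_1}w\ip{Sw}w=0 .
\end{equation}
If moreover $g''=0$, then for all $w$
\begin{equation}\label{wedge}
a\wedge S^2w=a_1\wedge Sw,\qquad N\,Sa=(N-6)a_1,\qquad Nb=-6a_1 .
\end{equation}
\end{lemma}

\begin{proof}
Here $\tau=0$, and \eqref{D2b} reads $4\alpha'+2\alpha S+(N-2)\beta=0$. So $\alpha S$ does not depend on $u$, which means $S'a+Sa_1=0$. Now \eqref{div} gives $Sb=0$, and the scalar product of \eqref{key} with $w$ gives \eqref{cubic}.

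If $g''=0$, then $S'=-S^2$, and \eqref{cubic} gives $c=-a_1$. Together with \eqref{D2b} this yields the last two relations in \eqref{wedge}. The trilinear form
\[
\ip{a\wedge S^2w_1-a_1\wedge Sw_1}{w_2\wedge w_3}
\]
is skew in $w_2,w_3$ and vanishes for $w_1=w_2$ by \eqref{key}, so it is alternating. Its cyclic sum is zero because $S$ and $S^2$ are self-adjoint. Hence it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The converse is contained in Theorem~\ref{T2}. For the direct statement, normalize $u$, take a non-affine symmetry, and choose $\bx_0$ at which $\alpha=d\eta_0+u\,d\eta_1$ is not identically zero.

\medskip\noindent
\textbf{Case I: $d\eta_0$ and $d\eta_1$ are linearly dependent at $\bx_0$.}
Then $\alpha$ is a fixed covector times an affine function $\theta(u)\not\equiv0$. Remove the zero of $\theta$ from $J$, if there is one. On a remaining interval pass to the dependent variable $v$ with $\p_v=\theta\p_u$, shifted so that $v=0$ lies in its range. All objects now refer to $v$.

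The covectors $\alpha\ne0$ and $\beta$ are constant, and $a_1=0$. By \eqref{comm1}, $S'$ is a commutator, so $\tau$ is constant. By \eqref{D2b}, $\alpha S$ is constant, so $S'a=0$.

\emph{We claim that $a$ is an eigenvector of $S$.} Suppose not, and put $\lambda=\tau/N$, $\mu=\tr S^2/N$. By \eqref{D2b} and \eqref{div},
\begin{equation}\label{cI}
c=-\tfrac N{N-2}(Sa+\lambda a)\notin\R a,\qquad Sb=\lambda c+\mu a .
\end{equation}
Hence \eqref{key} implies
\begin{equation}\label{modA}
\ip aw(S^2-\mu)w+\ip cw(S-\lambda)w\in\R a .
\end{equation}
Since $\ip c{\cdot}$ is not identically zero on $a^\perp$, the operator $S-\lambda$ maps $a^\perp$ into $\R a$. Being self-adjoint and traceless, it has the form
\[
(S-\lambda)w=\ip ew a+\ip aw e,\qquad \ip ae=0 .
\]
In particular $Sa=\lambda a+\ip aae$, so $e\notin\R a$. Substituting in \eqref{modA} and dividing by $\ip aw$, we get
\[
(\lambda^2-\mu)w+\ip{Sa+\lambda a+c}w\,e\in\R a\qquad\text{for all }w .
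\]
As $N\ge3$, this forces $\mu=\lambda^2$ and $c=-(Sa+\lambda a)$, which contradicts \eqref{cI}. The claim is proved.

Thus $Sa=sa$ with constant $s$, and \eqref{D2b} gives
\begin{equation}\label{kappa}
b=-\kappa a,\qquad (N-2)\kappa=2s+\tau .
\end{equation}
Identity \eqref{key} becomes $\ip{S'w}wa+\ip aw(S-s)(S-\kappa)w=0$. So the self-adjoint operator $(S-s)(S-\kappa)$ has its image in $\R a$, and for some scalar $\gamma$
\begin{equation}\label{R}
(S-s)(S-\kappa)w=\gamma\ip awa=-S'w .
\end{equation}
It follows that
\begin{equation}\label{ode}
\gamma\ip aa=0,\qquad (S-s)^2(S-\kappa)=0,\qquad g''-(s+\kappa)g'+s\kappa g=0 .
\end{equation}
By the last equation, $g$ is determined by $g(0)$ and $S(0)$. In the rest of this case $S$, $a$ and $\gamma$ are evaluated at $v=0$.

\emph{Suppose $s\ne\kappa$.} Then $\R^N$ is the orthogonal sum of $V_1=\ker(S-s)^2$ and $V_2=\ker(S-\kappa)$, and $a\in V_1$. Put $p=\dim V_1\ge1$. Since $\tau=ps+(N-p)\kappa$, Eq.~\eqref{kappa} gives
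\begin{equation}\label{ratio}
(p-2)\kappa=(p+2)s .
\end{equation}
After a scaling of $v$ we have $s=p-2$ and $\kappa=p+2$. On $V_1$, Eq.~\eqref{R} reads $(S-s)w=-\frac\gamma4\ip awa$. If $g(0)=g_1+g_2$ is the splitting along $V_1\oplus V_2$, then the solution of \eqref{ode} is
\begin{equation}\label{PQ}
g=e^{sv}P+e^{\kappa v}Q,\qquad P=g_1+\tfrac\gamma{16}aa^T,\qquad Q=g_2-\tfrac\gamma{16}aa^T .
\end{equation}
Put $u=e^{sv}$ if $p\ne2$ and $u=4v$ if $p=2$, so that $\p_v=Z$. If $\gamma=0$ we obtain (A), with $p<N$ by \eqref{nonlin}. If $\gamma\neq0$, then $\ip aa=0$. In this case $P$ is nondegenerate on $V_1$, and $a$ is a null vector for $P^{-1}$. We choose coordinates on $V_1$ with $a\in\R\p_x$ and $P=2\p_t\p_x+\Delta_y$. Scalings, and a change of the overall sign if necessary, give (B).

\emph{Suppose $s=\kappa$.} Then $\tau=Ns$, and \eqref{kappa} gives $s=0$. Thus $g=(1+vS)g(0)$, where $S\ne0$, $S^3=0$, and $S^2$ has rank at most one. So $S$ has at most one Jordan block of size three, and its other blocks have size one or two.

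A real nilpotent self-adjoint operator is an orthogonal sum of Jordan blocks, on each of which the Gram matrix is $\pm$ the antidiagonal unit matrix \cite{GLR}. Blocks of size one, two and three therefore contribute to $g$ the terms
\[
\pm\p_z^2,\qquad 2\p_{t_i}\p_{x_i}+\epsilon_iv\,\p_{x_i}^2,\qquad \pm\bigl(2\p_t\p_x+\p_y^2+2v\,\p_x\p_y\bigr),
\]
respectively. This gives (C) or (D).

\medskip\noindent
\textbf{Case II: $d\eta_0$ and $d\eta_1$ are linearly independent at $\bx_0$.}
We keep the normalized variable $u$. The vectors $a$ and $a_1$ are independent for every $u$. The derivative of \eqref{D1} along a vector $w_1$ is a linear ordinary differential equation for $g$, with polynomial coefficients and leading coefficient $\alpha(w_1)$. Since $\alpha$ vanishes nowhere, $g$ is analytic on $J$. It is therefore enough to find a polynomial normal form for $g$ on a subinterval.

Given $u_0\in J$, choose $w_1$ with $\alpha(w_1)=u-u_0$, and put $M=\Gamma(w_1,\cdot)$. Eq.~\eqref{comm1} and its derivative in $u$ show that, at $u_0$,
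\begin{equation}\label{weights}
[M,S]=S,\qquad [M,S']=2S',\qquad [M,S_2]=2S_2 .
\end{equation}
The first relation gives $\tr S^m=0$ for all $m\ge1$. So $S$ is nilpotent for all $u$, and Lemma~\ref{L2} applies.

\emph{Suppose $g''\equiv0$.} By \eqref{wedge}, $a\wedge a_1\wedge Sw=0$, so $S$ has rank at most two. Then $S^3=0$ and $S^2$ has rank at most one. As above, we obtain (C) or (D).

\emph{Suppose $g''\ne0$ on a subinterval,} which we may assume to contain $u=0$. There $c+a_1\notin\R a$. Otherwise \eqref{cubic} would make $S_2$ a multiple of $S$, and \eqref{weights} would give $S_2=0$. So \eqref{cubic} shows that $\ip aw$ divides $\ip{Sw}w$. Hence, for some vector $e(u)\ne0$,
\begin{equation}\label{Se}
Sw=\ip ewa+\ip awe,\qquad \ip{S_2w}w=-2\ip{c+a_1}w\ip ew .
\end{equation}
From $\tau=0$ we get $\ip ae=0$, and so $Sa=\ip aae$. We reduce \eqref{key} modulo $a$ and divide by $\ip aw$:
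\[
2\ip ew\,a_1+\ip bw\,e\in\R a .
\]
Since $a_1\notin\R a$, it follows that $e\notin\R a$, $a_1=ke+la$ and $b=-2ke$, for some scalars $k\ne0$ and $l$. The relation $Sb=0$ gives $\ip ee=0$. The components of \eqref{D2b} along $a$ and $e$ give
\begin{equation}\label{aa}
l=0,\qquad \ip aa=(N-4)k .
\end{equation}
Therefore $Sa_1=0$, $Sa=(N-4)a_1$ and $c+a_1=-(N-3)a_1$. Differentiating $a=g\alpha$ and $a_1=g\alpha'$, we find
\[
a'=Sa+a_1=(N-3)a_1,\qquad a_1'=Sa_1=0 .
\]
On the other hand, \eqref{Se} now reads
\[
g'=k^{-1}\bigl(aa_1^T+a_1a^T\bigr),\qquad g''=2(N-3)k^{-1}a_1a_1^T .
\]
In particular $N\ge4$. Comparing the derivative of the first formula with the second shows that $k$ is constant, and then so is $e$. Thus
\[
g=g(0)+u\bigl(a(0)e^T+e\,a(0)^T\bigr)+(N-3)k\,u^2\,ee^T .
\]
Replacing $g$ by $-g$ changes the sign of $k$, and multiplying the symmetry by a constant multiplies $k$ by the square of that constant. So we may take $k=1/(N-4)$ if $N\ge5$ and $k=1$ if $N=4$.

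The vector $e$ is null and orthogonal to $a(0)$. By \eqref{aa}, $a(0)$ is a unit vector if $N\ge5$ and a null vector if $N=4$. Hence there are coordinates with $e=\p_x$ and $a(0)=\p_y$ in which $g(0)$ equals $2\p_t\p_x+\p_y^2+\Delta_z$ or $2\p_t\p_x+2\p_y\p_z$, respectively. This gives (E) or (F). \qed

\subsection{Proof of Theorem \ref{T2}}

We check that the listed fields are symmetries, and that the coefficient $\eta$ of any symmetry is realized by a combination of them.

For fixed $u$, Eq.~\eqref{D1} says that $-\eta h'+\varphi h$ is a symmetrized gradient. It therefore satisfies the Saint-Venant compatibility condition
\begin{equation}\label{SV}
\Hess\eta\circledast h'=\Hess\varphi\circledast h,
\end{equation}
where $(H\circledast K)_{ijkl}=H_{ik}K_{jl}+H_{jl}K_{ik}-H_{il}K_{jk}-H_{jk}K_{il}$. Note that $dt^2\circledast K=0$ if and only if the form $K$ vanishes on $\ker dt$.

\medskip\noindent
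\textbf{Families (A) and (B).}
We use the variable $v$ with $\p_v=Z$. Then $g=e^{sv}P+e^{\kappa v}Q$ as in \eqref{PQ}, with $s=p-2$ and $\kappa=p+2$.

Each listed field has $\eta=\psi(\bx)$ and satisfies $AP+PA^T=-4\psi P$, $AQ=0$ and $Q\,d\psi=0$. These relations give \eqref{D1} and \eqref{D2b} with $\varphi=-\kappa\psi$. Eq.~\eqref{D3} holds in (B) because $\psi=\psi(t)$. In (A) it says that $\Div\vec\xi$ is harmonic. This is automatic for $p\ge2$, and it means $\xi'''=0$ for $p=1$.

Conversely, take any symmetry. If $p<N$, we multiply \eqref{comm} by $1$ and by $S$ and take traces:
\[
\tau\eta_v+N\eta_{vv}=0,\qquad (\tr S^2)\eta_v+\tau\eta_{vv}=0 .
\]
Since $N\tr S^2-\tau^2=16p(N-p)\ne0$, we get $\eta_v=0$. If $p=N$, the variable $u$ is normalized. In this variable $S$ is $u^{m-1}$ times a constant operator, with $m=4/(N-2)\ne1$. Then \eqref{comm} and \eqref{lin} give $\eta_0=0$. In both cases $\eta=\psi(\bx)$ in the variable $v$.

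At a point where $d\psi\ne0$, the analysis of Case I applies, so $a$ is an eigenvector of $S$. Its eigenvalue cannot be $p+2$, because \eqref{ratio} would then give the false equality $(N-p-2)(p-2)=(N-p+2)(p+2)$. Hence $Sa=sa$ and $d\varphi=-\kappa\,d\psi$ everywhere. Subtracting a multiple of $x^i\p_i$, we make $\varphi=-\kappa\psi$.

In case (A), Eq.~\eqref{comm} reads $[A,S]=0$, so $\xi$ is the sum of a field in $\vec y$ and a field in $\vec z$. By \eqref{D1}, the second is a Killing field, and the first is conformal with divergence $-2p\psi$. This gives the stated list.

In case (B), Eq.~\eqref{R} shows that $a\in\R\p_x$, so $\psi=\psi(t)$. By \eqref{SV}, $\psi''(h'+\kappa h)$ vanishes on $\ker dt$. In the $\vec y$ directions $h'+\kappa h=4h$, so $\psi''=0$ if $p\ge3$. All such $\psi$ are realized by the listed fields.

\medskip\noindent
\textbf{Families (C)--(F): the listed fields are symmetries.}
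For these equations $u$ is normalized and $S$ is nilpotent. The metrics are
\begin{align*}
\text{(C)}\quad h&=2\textstyle\sum_i dt_i\,dx_i-u\sigma+|d\vec y|^2,\\
\text{(D)}\quad h&=2\,dt\,dx+(dy-u\,dt)^2+2\textstyle\sum_i dt_i\,dx_i-u\sigma+|d\vec z|^2,\\
\text{(E)}\quad h&=2\,dt\,dx+(dy-u\,dt)^2-\tfrac{N-3}{N-4}u^2dt^2+|d\vec z|^2,\\
\text{(F)}\quad h&=2\,dt\,dx+2(dy-u\,dt)\,dz-u^2dt^2 .
\end{align*}
The dilations and the fields $X(F)$, $Y_j(G)$, $W(G)$ satisfy $\mathcal L_Xh=0$ and $a_1=Sa=b=0$. The remaining fields satisfy $\mathcal L_Xh=\varphi h$ with the following data:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 &\varphi&a_1&Sa&b\\\hline
T(f)&\frac{12}{N+6}f'&-\frac{2N}{N+6}f''\p_x&\frac{2(6-N)}{N+6}f''\p_x&\frac{12}{N+6}f''\p_x\\
\hat T(f)&f'&-\frac12f''\p_x&\frac12f''\p_x&f''\p_x\\
\Pi&2t&-\p_x&-(N-4)\p_x&2\p_x
\end{array}
\]
Each row satisfies \eqref{D2b}, with $N=3$ in the second row. The left side of \eqref{D3} equals $16(3-N)f'''/(N+6)$ for $T(f)$ and vanishes for all the other fields.

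It remains to prove completeness. Let $\eta=\eta_0+\eta_1u$ belong to any symmetry.

\medskip\noindent
\textbf{Family (C) with $r\ge2$.}
Here $S^2=0$ and $S$ has rank $r$, so \eqref{wedge} gives $a_1=b=Sa=0$. Thus $\eta_1$ and $\varphi$ are constant, and $\eta$ does not depend on the $x_i$. The dilation removes $\eta_1$.

For $H=\Hess\eta$, condition \eqref{SV} becomes $H\circledast\sigma=0$. This gives $H_{ik}\sigma_{jj}+H_{jj}\sigma_{ik}=0$ for $i,k\ne j$, with no summation. For $r\ge3$ it follows that $H=0$. For $r=2$, only the $(t_1,t_2)$ block of $H$ can be nonzero, and $\epsilon_1H_{11}+\epsilon_2H_{22}=0$.

So $\eta$ is the sum of a linear function of $\vec y$ with constant coefficients and a function $\rho(t_1,\dots,t_r)$, which is $\sigma$-harmonic for $r=2$ and affine for $r\ge3$. Such $\rho$ are exactly the conformal factors of conformal Killing fields of the flat metric $\sigma$, so they are realized by $X(F)$. The linear function of $\vec y$ is realized by the $Y_j(G)$ with $G$ proportional to $\sum_i\epsilon_it_i^2$.

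\medskip\noindent
\textbf{Family (C) with $r=1$.}
Now \eqref{wedge} gives $\eta_1=\eta_1(t)$, $N\eta_x=(N-6)\eta_1'$ and $N\,d\varphi=-6\eta_1'\,dt$. By \eqref{SV}, the form $N\Hess\eta-6\eta_1''h$ vanishes on $\ker dt$. Then \eqref{D3} gives
\[
0=N\bigl(2\eta_{tx}+\Delta_y\eta\bigr)=\bigl[2(N-6)+6(N-2)\bigr]\eta_1''=8(N-3)\eta_1'' .
\]
Hence $\eta_1$ can be removed by an admissible $T(f)$. What remains is independent of $x$ and affine in $\vec y$, with coefficients depending on $t$. It is realized by $X(F)$ and the $Y_j(G)$.

\medskip\noindent
\textbf{Family (D).}
We have $S\p_x=0$, $S\p_y=\p_x$ and $S\p_t=\p_y-u\p_x$. Taking $w=\p_y$ in \eqref{wedge} gives $a_1\in\R\p_x$, so $\eta_1=\eta_1(t)$. Taking $w=\p_t$ gives $a+\eta_1'\p_y\in\R\p_x$, so $Sa=-a_1$. The second relation in \eqref{wedge} then yields $(N-3)\eta_1'=0$.

We remove $\eta_1$ by $\hat T(f)$ if $N=3$, and by the dilation otherwise. After this $a\in\R\p_x$ and $b=0$, so $\eta=\eta(t)$. By \eqref{SV}, $\eta''h'$ vanishes on $\ker dt$, which forces $\eta''=0$ if $r\ge1$. All such $\eta$ are realized by $W(G)$.

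\medskip\noindent
\textbf{Families (E) and (F).}
The matrices $g(u)$ span a three-dimensional space on every interval. By \eqref{ode}, this rules out Case I. So \eqref{Se} holds at every point where $\alpha\not\equiv0$, and $g''$ is a multiple of $ee^T$. Hence $e\in\R\p_x$, and $g'=ae^T+ea^T$ determines $a$ up to a factor. The result is that $\alpha$ is proportional to $d\Lambda+u\,dt$.

Since $\alpha$ is affine in $u$, the factor does not depend on $u$. Thus $d\eta_0=\lambda\,d\Lambda$ and $d\eta_1=\lambda\,dt$ for some function $\lambda(\bx)$. Both forms are closed, so $\lambda$ is constant. Therefore $\eta$ is a linear combination of $tu+\Lambda$, $u$ and $1$. These are realized by $\Pi$ and its commutators with the translations. \qed

\subsection{Structure of the algebras and the case $n=2$}

In family (C), the fields $X(F)$ and $Y_j(G)$ span a nilpotent algebra whose only nonzero commutators are
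\[
[Y_j(G),Y_j(\tilde G)]=\nu_j\,X\bigl(\tilde G\,\nabla G-G\,\nabla\tilde G\bigr).
\]
The fields $T(f)$ satisfy
\[
[T(f_1),T(f_2)]=T(f_1f_2'-f_1'f_2),
\]
and so do the fields $\hat T(f)$ and those of family (B). They form a centerless Virasoro algebra when $f$ is arbitrary, and $\Sl(2,\R)$ when $f'''=0$. In families (E) and (F), the fields $\p_t$, $[\p_t,\Pi]$ and $\Pi$ span $\Sl(2,\R)$.

The two theorems give the following characterization of dKP$_n$. We count a holomorphic function as two functions of one real variable.

\begin{corollary}\label{C1}
Up to equivalence in the sense of Theorem~\ref{T1}, the equations \eqref{main} with an infinite-dimensional symmetry algebra are exactly the following.
\begin{center}
\begin{tabular}{l|l}
equation & arbitrary functions of one variable\\\hline
{\rm(A)}, $p=2$ & $2$\\
{\rm(B)}, $p=2$ & $1$\\
{\rm(C)}, $r=1$ {\rm(dKP$_n$)} & $3$ for $n=2$, and $n$ for $n\ge3$\\
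{\rm(C)}, $r=2$ & $2$\\
{\rm(D)}, $r=0$ & $2$ for $n=2$, and $1$ for $n\ge3$
\end{tabular}
\end{center}
In particular, {\rm dKP$_n$} is the only one with more than two arbitrary functions.
\end{corollary}

Infinite-dimensional symmetry algebras are a familiar feature of integrable equations in $2+1$ dimensions \cite{DKLW,CG}. For the class \eqref{main} the connection can now be made precise. By \cite[Theorem 1]{FHZ}, Eq.~\eqref{main} with $N=3$ is integrable by the method of hydrodynamic reductions if and only if
\begin{equation}\label{int}
g''-(\ln|\det g|)'\,g'\quad\text{is a scalar multiple of } g .
\end{equation}

\begin{corollary}\label{C2}
Let $n=2$. If the symmetry algebra of \eqref{main} is infinite-dimensional, then the equation is integrable by the method of hydrodynamic reductions. The converse is false.
\end{corollary}

\begin{proof}
For $N=3$, Corollary~\ref{C1} leaves the equations
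\begin{align*}
u_{y_1y_1}\pm u_{y_2y_2}\pm(e^u)_{zz}&=0, & 2u_{tx}+(e^u)_{xx}\pm(e^u)_{zz}&=0,\\
(2u_t+uu_x)_x\pm u_{yy}&=0, & 2u_{tx}+u_{yy}+(u^2)_{xy}&=0 .
\end{align*}
In the first row $g''=g'$ and $|\det g|=e^u$. In the second row $g''=0$ and $\det g$ is constant. So \eqref{int} holds in all four cases.

These are four of the five canonical forms of \cite{FHZ}. The fifth has $g=\diag\bigl(1,\frac1{1-e^u},\frac{e^u}{1-e^u}\bigr)$, and its operator $S$ has three distinct eigenvalues. In the proof of Theorem~\ref{T1}, $S$ had at most two, and this number does not depend on the choice of dependent variable. So the fifth equation has only affine symmetries.
\end{proof}

\section{Group transformations and exact solutions}\label{S3}

We first show that Theorem~\ref{T1} is also a classification up to arbitrary point transformations.

\begin{proposition}
If a local point transformation maps one equation \eqref{main} to another, then the two equations are equivalent in the sense of \eqref{equiv} on suitable intervals.
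\end{proposition}

\begin{proof}
The first step is similar to the argument for a linear principal part in \cite{BGO}. Let the transformation be $\tilde\bx=\chi(\bx,u)$, $\tilde u=U(\bx,u)$, and let $L=\chi_{\bx}+\chi_u(\nabla u)^T$ be its total Jacobian matrix. The principal parts of the two equations correspond, so $LgL^T$ is a multiple of $\tilde g(U)$ for all $\nabla u$. Differentiating with respect to $\nabla u$ in a direction $q$, we find that the symmetric product of $\chi_u$ and $Lgq$ is a multiple of $\tilde g$. Its rank is at most two, so $\chi_u=0$.

Now $\tilde E=\mu(\bx,u)E$. The coefficients of $u_{ij}$ and $u_iu_j$ give
\[
U_u\,\tilde g(U)=\mu\,LgL^T,\qquad \bigl(U_u\,\tilde g(U)\bigr)_u=\mu\,Lg'L^T .
\]
Hence $\mu_u=0$. Fixing $\bx$ in the first relation gives \eqref{equiv}.
\end{proof}

An equivalence changes $S$ by conjugation, by multiplication with a nonzero scalar, and by addition of a scalar. So it preserves the number of eigenvalues of $S$ and the sizes of its Jordan blocks. It also preserves the dimension of the span of the matrices $g(u)$, which is two for (A)--(D) and three for (E), (F). These invariants separate the six families, except that they agree for (B) with $p=N$ and (C) with $r=1$. Of these two equations, only the second has an infinite-dimensional algebra. Thus no point transformation links different families.

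We now turn to the cubic equations (E) and (F). The flow of \eqref{Pi} with parameter $\varepsilon$ is
\[
(\tilde t,\tilde y,\tilde{\vec z})=\frac{(t,y,\vec z)}{1-\varepsilon t},\qquad
\tilde x=x-\frac{\varepsilon\,\Theta}{2(1-\varepsilon t)},\qquad
\tilde u=(1-\varepsilon t)u-\varepsilon\Lambda .
\]
Together with the time translations it generates the local action of $\SL(2,\R)$
\begin{equation}\label{SL2}
\tilde t=\frac{m_1t+m_2}{\delta},\qquad
\tilde x=x+\frac{m_3\Theta}{2\delta},\qquad
(\tilde y,\tilde{\vec z})=\frac{(y,\vec z)}{\delta},\qquad
\tilde u=\delta u+m_3\Lambda,
\end{equation}
where $\delta=m_3t+m_4$ and $m_1m_4-m_2m_3=1$.

Let $\omega=(N-3)/(N-4)$ in case (E) and $\omega=1$ in case (F). Every solution of the Riemann--Hopf equation $2U_t+\omega U^2U_x=0$ solves the corresponding equation (E) or (F). Such solutions are given implicitly by $U=\Psi(x-\frac12\omega tU^2)$, with $\Psi$ an arbitrary smooth function. Applying \eqref{SL2} with $\delta=t$ and $\tilde t=-1/t$, we obtain the exact solutions
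\begin{equation}\label{sol}
tu+\Lambda=\Psi\left(x+\frac{\Theta+\omega\,(tu+\Lambda)^2}{2t}\right),\qquad t\ne0,
\end{equation}
valid wherever the implicit function theorem applies. They are the counterparts of the dKP$_n$ waves of Manakov and Santini \cite{MS}, which are constant on paraboloids of revolution. In \eqref{sol} the wave is superposed on the linear background $-\Lambda/t$. In case (E) with a Euclidean $\Delta_z$, its front $x+\Theta/(2t)=\mathrm{const}$ is an elliptic paraboloid whose curvature at the vertex is $N-3$ times as large in the $y$ direction as in the $\vec z$ directions.

\begin{thebibliography}{99}

\bibitem{MS} S.~V. Manakov and P.~M. Santini, On the dispersionless Kadomtsev--Petviashvili equation in $n+1$ dimensions: exact solutions, the Cauchy problem for small initial data and wave breaking, \emph{J. Phys. A} \textbf{44} (2011); arXiv:1001.2134.

\bibitem{SS} F. Santucci and P.~M. Santini, On the dispersionless Kadomtsev--Petviashvili equation with arbitrary nonlinearity and dimensionality: exact solutions, longtime asymptotics of the Cauchy problem, wave breaking and discontinuous shocks, arXiv:1512.05187.

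\bibitem{DP} M. Dunajski and P. Plansangkate, The quadric ansatz for the $mn$-dispersionless KP equation, and supersymmetric Einstein--Weyl spaces, arXiv:2111.09759.

\bibitem{DT} M. Dunajski and P. Tod, Einstein--Weyl spaces and dispersionless Kadomtsev--Petviashvili equation from Painlev\'e I and II, \emph{Phys. Lett. A} \textbf{303} (2002) 253; arXiv:nlin/0204043.

\bibitem{FHZ} E.~V. Ferapontov, B. Huard and A. Zhang, On the central quadric ansatz: integrable models and Painlev\'e reductions, \emph{J. Phys. A} \textbf{45} (2012) 195204; arXiv:1201.5061.

\bibitem{Sch} F. Schwarz, Symmetries of the Khokhlov--Zabolotskaya equation, \emph{J. Phys. A} \textbf{20} (1987) 1613.

\bibitem{CG} J.~M. Conde and F. G\"ung\"or, Analysis of the symmetry group and exact solutions of the dispersionless KP equation in $n+1$ dimensions, \emph{J. Math. Phys.} \textbf{59} (2018) 111501; arXiv:1807.01114.

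\bibitem{BW} C.~P. Boyer and P. Winternitz, Symmetries of the self-dual Einstein equations. I, \emph{J. Math. Phys.} \textbf{30} (1989) 1081.

\bibitem{CRC} N.~H. Ibragimov (ed.), \emph{CRC Handbook of Lie Group Analysis of Differential Equations}, Vol.~1, CRC Press, Boca Raton, 1994.

\bibitem{VY} O.~F. Vasilenko and I.~A. Yehorchenko, Group classification of multidimensional nonlinear wave equations, \emph{Proc. Inst. Math. NAS Ukraine} \textbf{36} (2001) 63.

\bibitem{BGO} P. Basarab-Horwath, F. G\"ung\"or and C. \"Ozemir, Lie symmetry structure of nonlinear wave equations in $(n+1)$-dimensional space-time, arXiv:2107.12774.

\bibitem{Kob} S. Kobayashi, \emph{Transformation Groups in Differential Geometry}, Springer, Berlin, 1972.

\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, \emph{Indefinite Linear Algebra and Applications}, Birkh\"auser, Basel, 2005.

\bibitem{DKLW} D. David, N. Kamran, D. Levi and P. Winternitz, Subalgebras of loop algebras and symmetries of the Kadomtsev--Petviashvili equation, \emph{Phys. Rev. Lett.} \textbf{55} (1985) 2111.

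\end{thebibliography}

\end{document}
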